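\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Viscous stars which never settle]{On the failure of stabilization for viscous self-gravitating gases in a container}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the isentropic Navier--Stokes--Poisson system for a self-gravitating gas enclosed by no-slip walls, and ask whether its solutions converge to a single static state. We show that in general they do not. For every adiabatic exponent $\gamma>3/2$ and every mass, we construct a bounded three-dimensional container, Lipschitz except at two points, in which no finite energy weak solution with uniformly positive initial density converges. The gas returns infinitely often to neighborhoods of two Lane--Emden stars resting against opposite walls. No smallness or symmetry of the data is required. We then turn to a plane-parallel layer between two flat walls. For large data which are rarefied near a wall, we find the asymptotic position of the gas explicitly and obtain a necessary and sufficient condition for convergence. For generic smooth densities vanishing to infinite order at the walls, the $\omega$-limit set is the whole continuum of static slabs.
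\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gaseous star is commonly described as a compressible fluid held together by its own gravitational field \cite{Ch}. If the gas is viscous and isentropic, then in suitable units its density $\rho\geq0$ and velocity $u$ obey the Navier--Stokes--Poisson system
\begin{align}
&\partial_t\rho+\dv(\rho u)=0,\label{1.1}\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\rho^\gamma=\dv\mathbb S(\nabla u)+\rho\nabla\Phi,\label{1.2}\\
&\Phi=\Phi[\rho]:=\frac1{4\pi|x|}*\rho,\label{1.3}
\end{align}
in $(0,\infty)\times\Omega$, with $u=0$ on $\partial\Omega$. Here $\Omega\subset\R^3$ is the container, $\rho$ is extended by zero, and
\[
\mathbb S(\nabla u)=\mu(\nabla u+\nabla u^T)+\lambda(\dv u)I,\qquad \mu>0,\quad 2\mu+3\lambda\geq0 .
\]
Viscosity dissipates the energy
\[
\mathcal E=\int_\Omega\Big(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}-\frac12\rho\,\Phi[\rho]\Big)dx,
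\]
so one expects the gas to approach the set of \emph{static states}, that is, of solutions to $\nabla\rho^\gamma=\rho\nabla\Phi[\rho]$. The \emph{stabilization problem} asks whether each trajectory converges to a single one of them. Three groups of results bear on this question.

\textbf{(I)} When $\Phi$ is a prescribed function, weak solutions in a bounded domain approach the set of static states. They converge if the static state of given mass is unique, or if the static states are isolated; see Feireisl and Petzeltov\'a \cite{FP}, Novotn\'y and Stra\v skraba \cite{NS}, and also \cite{Er}. B\v rezina, Feireisl and Novotn\'y \cite{BFN} single out the case of a continuum of static states with vacuum as an open problem. One-dimensional flows with large mass forces are studied in \cite{PSt,ZN}.

\textbf{(II)} For a self-gravitating gas such a continuum is present as soon as the container is large, because a Lane--Emden star has compact support and may be translated. Weak solutions were constructed in \cite{DFPS} (see also \cite{Ba,KoS}). The known stability theorems either hold modulo translations \cite{Re}, or concern symmetric flows with a free boundary, in which the star cannot drift \cite{LXZ,ZD}. As far as we know, it has remained open whether the position of a star in a container must converge.

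\textbf{(III)} For many dissipative systems a continuum of equilibria is harmless. If the nonlinearity is real analytic, the \L ojasiewicz--Simon inequality forces convergence \cite{Si}, and counterexamples such as \cite{PS} rely on nonlinearities which are not analytic. Since all nonlinearities in \eqref{1.1}--\eqref{1.3} are polynomial when $\gamma=2$, one might hope for a positive answer at least in that case.

The main goal of this paper is to show that the answer is negative. Let $\gamma>3/2$, and let $\rho_*$ be the Lane--Emden star of mass $M$, of radius $R$. Given $L>R$ and $\eta>0$, we attach two thin appendages to the ball of radius $L$. In the resulting bounded domain, \emph{every} finite energy weak solution of mass $M$ with $\operatorname{ess\,inf}\rho_0>0$ satisfies
\[
\liminf_{t\to\infty}\big\|\rho(t)-\rho_*\big(\cdot\pm(L-R)e_1\big)\big\|_{L^1}\leq\eta\qquad\text{for both signs}
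\]
(Theorem \ref{t:main}). Thus the star travels from one wall to the other infinitely often.

Our second result shows that irregular walls are not needed. A plane-parallel layer between two flat walls has a family of static slabs $\rho^a$, where $a$ is the distance to the left wall. For large data which are rarefied near a wall we prove
\[
\|\rho(t)-\rho^{a(t)}\|_{L^1}\to0,
\]
with $a(t)$ given explicitly by the initial data (Theorem \ref{t:layer}). For generic smooth densities which vanish to infinite order at the walls, $a(t)$ sweeps its entire range infinitely often (Corollary \ref{c:generic}).

Both results have the same origin. A small amount of gas, kept away from the star, exerts a small force on it. If it stays away long enough, it moves the star by a distance of order one at a very small cost in energy. Smaller and smaller amounts can do this in turn, on longer and longer time scales. In the first example they are stored in chambers with narrow necks, and in the second they are held back by the walls. The use of thin channels to separate time scales goes back to work on dumbbell domains \cite{HV}. Infinitely many small populations acting in succession are also behind the nonconvergent solutions of a nonlocal ordinary differential equation found by Park and Pego \cite{PP}.

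Let us also say what is not proved. The container of Theorem \ref{t:main} fails to be Lipschitz at two points, and the layer has flat walls but infinite (or periodic) lateral extent. We do not know whether stabilization can fail in a bounded smooth container, for instance in a ball. We make no claim about prescribed potentials.

The paper is arranged as follows. Section \ref{s:prelim} fixes the notation and the notion of solution. In Section \ref{s:static} we classify the static states in a ball. Section \ref{s:container} contains the construction of the container, and Section \ref{s:layer} treats the layer. A compactness lemma is proved in the Appendix.

\section{Preliminary material}\label{s:prelim}

We write $x=(x_1,x')$, denote by $B_r(a)$ the open ball of radius $r$ about $a$, and set $B_r=B_r(0)$. The norm of $L^q$ is $\|\cdot\|_q$. The letters $c,C$ stand for positive constants which may change from line to line. The mass $M>0$ is fixed, and $\gamma>3/2$ except in Section \ref{s:layer}. The enthalpy is
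\[
h(\rho)=\frac{\gamma}{\gamma-1}\rho^{\gamma-1}.
\]
If $f\in L^\gamma$ has compact support, then $\Phi[f]$ is bounded and continuous, and $\nabla\Phi[f]\in L^q_{loc}$ for some $q>3$. If $f$ is also bounded, then $\Phi[f]\in C^1(\R^3)$ and
\begin{equation}\label{2.1}
\|\Phi[f]\|_\infty\leq C\|f\|_1^{2/3}\|f\|_\infty^{1/3},\qquad
\|\nabla\Phi[f]\|_\infty\leq C\|f\|_1^{1/3}\|f\|_\infty^{2/3}.
\end{equation}

\begin{definition}\label{d:weak}
Let $\Omega$ be a bounded domain, and let the data $\rho_0\geq0$, $(\rho u)_0$ have finite energy $\mathcal E_0$. A \emph{finite energy weak solution} is a pair
\[
0\leq\rho\in C_w([0,\infty);L^\gamma(\Omega)),\qquad u\in L^2_{loc}([0,\infty);H^1_0(\Omega)),
\]
extended by zero outside $\Omega$ and attaining the data, with the following properties.

(i) Equation \eqref{1.1} holds in $\mathcal D'((0,\infty)\times\R^3)$, and so does
\begin{equation}\label{2.2}
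\partial_tT(\rho)+\dv(T(\rho)u)=(T(\rho)-\rho T'(\rho))\dv u
\end{equation}
for every $T\in C^1[0,\infty)$ with $T(0)=0$ and $T'$ compactly supported.

(ii) Equation \eqref{1.2} holds in $\mathcal D'((0,\infty)\times\Omega)$.

(iii) $\mathcal E(t)+\int_0^t\!\int\mathbb S(\nabla u):\nabla u\leq\mathcal E_0$ for a.e.\ $t>0$.
\end{definition}

The mass of a solution is conserved. Moreover $\int\rho\,\Phi[\rho]\leq C\|\rho\|_{6/5}^2\leq C_M\|\rho\|_\gamma^{\gamma/(3\gamma-3)}$, and the last exponent is less than $\gamma$. Hence
\begin{equation}\label{2.3}
\sup_{t\geq0}\|\rho(t)\|_\gamma+\int_0^\infty\|\nabla u\|_2^2\,dt\leq C(M,\mathcal E_0),
\end{equation}
with a constant independent of $\Omega$.

\begin{remark}
Existence is provided by the Lions--Feireisl theory \cite{Lio,FNP1}. The Newtonian force is incorporated in \cite{DFPS}, and domains with no boundary regularity are handled in \cite{FNP2} by approximating the domain. These two extensions are compatible. The bound \eqref{2.3} is uniform in the domain, and the force is a compact perturbation: convergence of the densities in $C_w([0,T];L^\gamma)$ implies convergence of $\nabla\Phi$ in $C([0,T];L^3_{loc})$. Our proofs apply to all weak solutions and do not depend on how they are constructed.
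\end{remark}

We recall the Lane--Emden stars \cite[Chapter IV]{Ch}. Every solution of
\begin{equation}\label{2.4}
\psi''+\frac2r\psi'+h^{-1}(\psi)=0,\qquad\psi(0)>0,\quad\psi'(0)=0,
\end{equation}
decreases to a first zero. The star is the density $h^{-1}(\psi(|x|))$, extended by zero beyond that radius. Exactly one star has mass $M$. We call it $\rho_*$, its radius $R$, and its potential $\Phi_*=\Phi_*(|x|)$. Then $\Phi_*'<0$ on $(0,\infty)$, $\Phi_*(r)=M/(4\pi r)$ for $r\geq R$, and
\begin{equation}\label{2.5}
h(\rho_*)=(\Phi_*-\Phi_*(R))_+ .
\end{equation}
All other stars are obtained by scaling:
\begin{equation}\label{2.6}
A\rho_*(x/\tau),\qquad\tau^2=A^{\gamma-2},\qquad\text{with mass }A^{(3\gamma-4)/2}M .
\end{equation}
From now on we fix $L>R$ and write $B=B_L$.

\section{Static states}\label{s:static}

Let $\rho\geq0$ be a compactly supported function in $L^\gamma(\R^3)$ of mass $M$, and let $G$ be a bounded domain. We say that $\rho$ is \emph{static in $G$} if $\nabla\rho^\gamma=\rho\nabla\Phi[\rho]$ in $\mathcal D'(G)$. Part of the mass may lie outside $G$.

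\begin{lemma}\label{l:static}
Let $\rho$ be static in $G$ and $\Phi=\Phi[\rho]$.

(a) $\rho$ is continuous in $G$, and $\nabla h(\rho)=1_{\{\rho>0\}}\nabla\Phi$ there.

(b) Let $x\in G$, $\rho(x)>0$ and $c_x=\Phi(x)-h(\rho(x))$. Then $h(\rho)=\Phi-c_x$ on the component of $\{\Phi>c_x\}\cap G$ which contains $x$.

(c) If $x,y$ are joined by a path in $G$ along which $\Phi\geq\Phi(x)$, then $\rho(y)\geq\rho(x)$.

(d) $h(\rho)\leq\sup_G\Phi+h(M/|G|)$ in $G$.
\end{lemma}

\begin{proof}
We have $\rho^\gamma\in W^{1,1}_{loc}(G)$. Apply the chain rule to $h((\rho^\gamma+\varepsilon)^{1/\gamma})$ and let $\varepsilon\to0$. This gives the formula in (a), and continuity follows since $\nabla\Phi\in L^q_{loc}$ with $q>3$.

Let $U$ be the component of $\{\rho>0\}\cap G$ containing $x$. Then $h(\rho)=\Phi-c_x$ in $U$, and $\Phi=c_x$ on $\partial U\cap G$. So $U$ is a component of $\{\Phi>c_x\}\cap G$. This proves (b), and (c) follows.

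If $U\neq G$, then $c_x$ is a value of $\Phi$, so $c_x>0$. If $U=G$, then $\rho\leq M/|G|$ at some point, so $c_x\geq-h(M/|G|)$. This proves (d).
\end{proof}

The next result uses the method of moving planes \cite{GNN,Fr}. In the whole space, symmetry without any connectedness assumption on the support was proved in \cite{CHVY} by symmetrization. In our setting, Lemma \ref{l:static}(c) allows for both disconnected supports and contact with the wall.

\begin{proposition}\label{p:ball}
If $\rho$ vanishes outside $B$ and is static in $B$, then $\rho=\rho_*(\cdot-a)$ for some $a$ with $|a|\leq L-R$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:static}(d), $\rho$ is bounded, so $\Phi\in C^1(\R^3)$. Let $a\in B$ be the center of mass.

\emph{Step 1} (Symmetry). Take any direction $e$ with $a\cdot e\geq0$, and rotate so that $e=e_1$. Put $H_s=\{x_1>s\}$, $x^s=(2s-x_1,x')$ and
\[
W_s(x)=\frac{\Phi(x^s)-\Phi(x)}{x_1-s}\quad(x_1>s),\qquad W_s(x)=-2\partial_1\Phi(x)\quad(x_1=s).
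\]
This function is continuous in $(s,x)$. Since $|x-y|^2-|x^s-y|^2=4(x_1-s)(s-y_1)$, we have
\begin{equation}\label{3.1}
\begin{split}
W_s(x)&=\int_{\R^3}K_s(x,y)(s-y_1)\rho(y)\,dy\\
&=\int_{H_s}K_s(x,y)(y_1-s)\big(\rho(y^s)-\rho(y)\big)\,dy,
\end{split}
\end{equation}
where $K_s(x,y)^{-1}=\pi|x-y||x^s-y|(|x-y|+|x^s-y|)$. Also
\begin{equation}\label{3.2}
\int_{H_s}(y_1-s)\big(\rho(y^s)-\rho(y)\big)\,dy=M(s-a_1)=2\pi\lim_{|x|\to\infty}|x|^3W_s(x),
\end{equation}
and the limit is uniform for bounded $s$.

For $s\geq L$ we have $W_s>0$ in $\overline H_s$. Let $s_0\geq0$ be the infimum of those $s\geq a_1$ such that $W_{s'}>0$ in $\overline H_{s'}$ for all $s'\geq s$. In $H_{s_0}$ we then have $\partial_1\Phi<0$ and $\Phi(x^{s_0})\geq\Phi(x)$. If $x\in H_{s_0}\cap B$, the segment from $x$ to $x^{s_0}$ lies in $B$, and these two inequalities show that $\Phi\geq\Phi(x)$ on it. By Lemma \ref{l:static}(c), $\rho(x^{s_0})\geq\rho(x)$ in $H_{s_0}$.

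Suppose that $s_0>a_1$. By \eqref{3.2} the last inequality is strict on a set of positive measure, so $W_{s_0}>0$ in $\overline H_{s_0}$ by \eqref{3.1}. Continuity and the limit in \eqref{3.2} then give $W_s>0$ in $\overline H_s$ for all $s$ near $s_0$, which is impossible. Hence $s_0=a_1$, and \eqref{3.2} yields $\rho(x^{a_1})=\rho(x)$ a.e. Every plane through $a$ has a normal $e$ with $a\cdot e\geq0$. Therefore $\rho$ is radial about $a$, and $\Phi$ is a strictly decreasing function of $|x-a|$.

\emph{Step 2} (Identification). The sets $\{\Phi>c\}\cap B$ are convex, and contain $a$ when they are not empty. By Lemma \ref{l:static}(b), there is a single $c\in\R$ such that $h(\rho)=(\Phi-c)_+$ in $B$. Thus $\Phi-c$ solves \eqref{2.4} where $\rho>0$, and there $\rho$ agrees with one of the stars \eqref{2.6}, centered at $a$. Since $\rho$ is radial about $a$, either this star lies in $\overline B$, or $a=0$ and $\tau R>L$.

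In the first case the mass constraint gives $A=1$, as claimed. In the second case $\tau>1$, so $\gamma\neq2$. If $\gamma<2$, then $A<1$ and even the whole star has mass less than $M$. If $\gamma>2$, then $A>1$ and $\rho>\rho_*$ in $B_R$. Both contradict $\int\rho=M$.
\end{proof}

\section{Longtime behavior in a bounded container}\label{s:container}

\subsection{A family of containers}

For $0<d<\min\{R,1\}$, let
\[
D=B\cup\{|x_1|<L+1,\ |x'|<d\}
\]
be the ball with two pipes attached. We add small conical chambers to the ends of the pipes, alternately on the left and on the right. For $k\geq1$ set
\[
\sigma_k=(-1)^k,\quad d_k=4^{-k}d,\quad q_k=(d_k,0)\in\R^2,\quad z_k=\sigma_kx_1-L-1,
\]
and let $\vartheta=R/(4L)$. The $k$-th \emph{chamber} and \emph{neck} are
\begin{align*}
Q_k&=\{d_k<z_k<d_k+b_k,\ |x'-q_k|<\vartheta(z_k-d_k)\},\\
N_k&=\{0\leq z_k<d_k+b_k,\ |x'-q_k|<r_k\}.
\end{align*}
For each $d$ we fix the lengths $b_k\in(0,d_k/8]$, decreasing so fast that the volumes $\beta_k=|Q_k|$ satisfy
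\begin{equation}\label{4.1}
\beta_k^{1-1/\gamma}\leq\frac{d_k^3}{k},\qquad\sum_{j>k}\beta_j^{1-1/\gamma}\leq\frac{\beta_k}{k^3}.
\end{equation}
The radii $r_k\in(0,\vartheta b_k)$ will be chosen last. Put
\[
\Omega=D\cup\bigcup_{j\geq1}(Q_j\cup N_j),\qquad G_k=D\cup\bigcup_{j<k}(Q_j\cup N_j).
\]
These are bounded domains, and $\partial\Omega$ is locally Lipschitz except at $\pm(L+1)e_1$. The sets $Q_j\cup N_j$ are pairwise disjoint, and
\begin{equation}\label{4.2}
\operatorname{dist}(Q_j,G_k)\geq d_j/2\qquad(j\geq k).
\end{equation}

\subsection{Equilibria with sealed chambers}

We first study the situation in which the necks $N_j$, $j\geq k$, are closed. Let $a_*=(L-R)e_1$.

\begin{definition}
$\mathcal A_k$ is the set of densities $\rho$ of mass $M$ which vanish outside $G_k\cup\bigcup_{j\geq k}Q_j$, are static in $G_k$, and satisfy
\[
\|\rho\|_\gamma\leq k,\qquad\int_{Q_k}\rho\geq\beta_k/k .
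\]
\end{definition}

The gas in the first sealed chamber determines the position of the star.

\begin{proposition}\label{p:sealed}
For every $\eta>0$ there exist $d<\eta$ and $k_0$ such that, for all $k\geq k_0$ and all choices of $r_1,\dots,r_{k-1}$,
\[
\|\rho-\rho_*(\cdot-\sigma_ka_*)\|_1<\eta\qquad\text{for every }\rho\in\mathcal A_k .
\]
\end{proposition}

\begin{proof}
Otherwise there is a sequence of counterexamples $\rho$ along which $d\to0$ and $k\to\infty$. We omit the index of the sequence and pass to subsequences freely. By symmetry we may assume that $k$ is even. Write $G=G_k$, $\Phi=\Phi[\rho]$ and
\[
\rho^o=\rho1_G,\qquad\rho^s=\rho-\rho^o,\qquad m_j=\int_{Q_j}\rho .
\]
By H\"older's inequality and \eqref{4.1},
\begin{equation}\label{4.3}
m_j\leq k\beta_j^{1-1/\gamma}\leq d_j^3\quad(j\geq k),\qquad\sum_{j>k}m_j\leq\frac{\beta_k}{k^2}\leq\frac{m_k}k .
\end{equation}

\emph{Step 1} (Convergence to a star). By \eqref{4.2} and \eqref{4.3}, we have $\|\rho^s\|_1\leq d$ and $|\Phi[\rho^s]|+|\nabla\Phi[\rho^s]|\leq Cd$ in $G$. Lemma \ref{l:static}(d) and \eqref{2.1} show that $\rho^o$ is bounded and that
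\[
h(\|\rho^o\|_\infty)\leq C\big(1+\|\rho^o\|_\infty^{1/3}\big).
\]
Since $\gamma-1>1/3$, the functions $\rho^o$ are uniformly bounded. By Lemma \ref{l:static}(a), the functions $h(\rho)$ are uniformly Lipschitz in $B$. As $|G\setminus B|\to0$, the densities converge in $L^1(\R^3)$, and uniformly in $B$, to a density of mass $M$ which vanishes outside $B$ and is static in $B$. By Proposition \ref{p:ball} the limit is $\rho_*(\cdot-a)$, with $|a|\leq L-R$. Using \eqref{2.1} again,
\begin{equation}\label{4.4}
\|\Phi[\rho^o]-\Phi_*(\cdot-a)\|_{C^1(\R^3)}+\|\Phi-\Phi_*(\cdot-a)\|_{C^1(G)}\to0 .
\end{equation}
We will reach a contradiction by showing that $a=a_*$.

\emph{Step 2} (The support of $\rho^o$). We claim that, for each $\delta>0$, eventually
\begin{equation}\label{4.5}
\rho^o=0\quad\text{outside }B_{R+\delta}(a).
\end{equation}

First we join each $x\in G\setminus B_R(a)$ to the sphere $|y-a|=R/2$ by a path in $G$ along which $\Phi$ increases. If $x\in B$, take the segment towards $a$. If $x\notin B$, say with $x_1>0$, move with velocity $(-1,v')$ until the path has entered $B$, and then follow the segment towards $a$. Here $v'=0$ if $x\in D$. If $x\in Q_j\cup N_j$, the vector $v'$ has length $\vartheta$ and points to the axis $x'=q_j$ until this axis is reached, and it vanishes afterwards. The shape of $Q_j$ keeps this path in $G$.

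For small $d$, the points $y$ of the first part of the path satisfy $y_1-a_1\geq R/2$ and $|y'-a'|\leq L$. Therefore
\[
(a-y)\cdot(-1,v')\geq R/2-\vartheta L=R/4 .
\]
Since $\Phi_*'$ is bounded away from zero on compact subsets of $(0,\infty)$, \eqref{4.4} shows that eventually $\Phi$ increases along all these paths.

Now suppose that $x\in G$, $|x-a|\geq R+\delta$ and $\rho(x)>0$. Then
\[
c_x<\Phi(x)\leq\Phi_*(R+\delta)+o(1).
\]
Hence $\Phi>c_x$ on the path from $x$, and also on $B_R(a)\subset B$. By Lemma \ref{l:static}(b) and \eqref{2.5},
\[
h(\rho)=\Phi-c_x>\Phi_*(\cdot-a)-\Phi_*(R)=h(\rho_*(\cdot-a))\quad\text{in }B_R(a).
\]
This gives $\int\rho>M$, which is false. So \eqref{4.5} holds.

\emph{Step 3} (Balance of forces). Suppose that $a\neq a_*$, and let $x_+=(L+1)e_1$. There are a unit vector $e$ and $\delta\in(0,1/2)$ such that, for all small $d$,
\begin{equation}\label{4.6}
e\cdot(x_+-a)>0,\qquad e\cdot n\leq0\quad\text{a.e. on }\partial D\cap B_{R+2\delta}(a),
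\end{equation}
where $n$ is the outer normal. Indeed, if $|a|<L-R$ or $a=-a_*$, take $e=e_1$. In the remaining case $|a|=L-R$, and the vectors $a$ and $x_+-a$ are linearly independent. Choose $e$ with $e\cdot a<0<e\cdot(x_+-a)$. Then $\partial D\cap B_{R+2\delta}(a)$ is a small spherical cap around $La/|a|$, and \eqref{4.6} holds.

By \eqref{4.5}, $\rho^o$ vanishes outside $D$. The function $\rho^\gamma$ has bounded gradient in the Lipschitz domain $D$, so the divergence theorem gives
\[
\int\rho^o\,e\cdot\nabla\Phi=\int_{\partial D}\rho^\gamma\,e\cdot n\leq0 .
\]
The kernel $\nabla|x|^{-1}$ is odd. Hence $\int\rho^o\nabla\Phi[\rho^o]=0$, and the left side equals $-\int\rho^s\,e\cdot\nabla\Phi[\rho^o]$. The chamber $Q_k$ shrinks to $x_+$, so by \eqref{4.4}
\[
-e\cdot\nabla\Phi[\rho^o]\to\frac{M\,e\cdot(x_+-a)}{4\pi|x_+-a|^3}>0\quad\text{uniformly in }Q_k .
\]
On the other chambers $\nabla\Phi[\rho^o]$ is uniformly bounded. We conclude from \eqref{4.3} that
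\[
c\,m_k\leq C\sum_{j>k}m_j\leq Cm_k/k .
\]
This is impossible for large $k$, because $m_k>0$. The proof is complete.
\end{proof}

\subsection{Choice of the necks and nonconvergence}

Fix $\eta$, and take $d$ and $k_0$ from Proposition \ref{p:sealed}. Let $\mathcal S_k$ be the set of finite energy weak solutions in $\Omega$, of mass $M$, such that
\[
\rho_0\geq1/k\ \text{ a.e. in }\Omega,\qquad\sup_{t\geq0}\|\rho(t)\|_\gamma\leq k,\qquad\int_0^\infty\|\nabla u\|_2^2\,dt\leq k .
\]

\begin{lemma}\label{l:neck}
Let $k\geq k_0$ and let $r_1,\dots,r_{k-1}$ be given. There is an integer $n_k>k$ with the following property. If $r_j\leq n_k^{-3}$ for all $j\geq k$, then every solution in $\mathcal S_k$ satisfies
\begin{equation}\label{4.7}
\|\rho(t)-\rho_*(\cdot-\sigma_ka_*)\|_1<\eta\qquad\text{for some }t\in[k,n_k].
\end{equation}
\end{lemma}

\begin{proof}
Suppose not. Then for every $n>k$ there are a container $\Omega_n$, with $r_j\leq n^{-3}$ for $j\geq k$, and a solution $(\rho_n,u_n)\in\mathcal S_k$ for which the inequality in \eqref{4.7} fails on all of $[k,n]$. Choose an interval $(t_n,t_n+1)\subset[k,n]$ with
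\[
\int_{t_n}^{t_n+1}\|\nabla u_n\|_2^2\,dt\leq\frac k{n-k}.
\]
Apply Lemma \ref{l:slow} to the time shifts, with $G=G_k$. We obtain a limit $\rho$, static in $G_k$, with mass $M$ and $\|\rho\|_\gamma\leq k$. The total volume of the necks $N_j$, $j\geq k$, tends to zero. Hence $\rho$ vanishes outside $G_k\cup\bigcup_{j\geq k}Q_j$.

We check that the gas in $Q_k$ has had no time to escape. Let
\[
\varphi=\chi(x')\min\{(z_k)_+/d_k,1\},
\]
where $\chi\geq0$ is smooth, equals $1$ for $|x'-q_k|\leq d_k/8$, and vanishes for $|x'-q_k|\geq d_k/4$. This Lipschitz function equals $1$ on $Q_k$ and vanishes on $\Omega_n\setminus(Q_k\cup N_k)$. In $\Omega_n$ its gradient is supported in $N_k$. For $t\leq n$, the continuity equation and the Sobolev inequality give
\[
\Big|\int(\rho_n(t)-\rho_n(0))\varphi\Big|\leq\frac{|N_k|^{\frac56-\frac1\gamma}}{d_k}\int_0^t\|\rho_n\|_\gamma\|u_n\|_6\,ds\leq C_k\,r_k^{1/3}\,n^{1/2}\to0 .
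\]
Here we used $\frac56-\frac1\gamma>\frac16$. Therefore $\int_{Q_k}\rho=\int\rho\varphi\geq\beta_k/k$, and $\rho\in\mathcal A_k$.

The star $\rho^\sharp=\rho_*(\cdot-\sigma_ka_*)$ vanishes outside $B$, and all our densities have the same mass. The strong convergence in Lemma \ref{l:slow} thus yields
\begin{align*}
\int_{t_n}^{t_n+1}\|\rho_n-\rho^\sharp\|_1\,dt&=2\int_{t_n}^{t_n+1}\!\!\int_B(\rho^\sharp-\rho_n)_+\,dx\,dt\\
&\to2\int_B(\rho^\sharp-\rho)_+\,dx=\|\rho-\rho^\sharp\|_1 .
\end{align*}
The limit is less than $\eta$ by Proposition \ref{p:sealed}, a contradiction.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{t:main}
Let $\gamma>3/2$, $M>0$, $L>R$ and $\eta>0$. There is a bounded domain $\Omega\supset B_L$ with the following properties.

(a) $\partial\Omega$ is locally Lipschitz except at two points, and $\Omega\setminus B_L$ lies within distance $\eta$ of the segment $\{|x_1|\leq L+1,\ x'=0\}$.

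(b) Every finite energy weak solution of \eqref{1.1}--\eqref{1.3} in $\Omega$, with mass $M$ and $\operatorname{ess\,inf}_\Omega\rho_0>0$, satisfies
\[
\liminf_{t\to\infty}\|\rho(t)-\rho_*(\cdot-a_*)\|_1\leq\eta,\qquad
\liminf_{t\to\infty}\|\rho(t)-\rho_*(\cdot+a_*)\|_1\leq\eta,
\]
where $a_*=(L-R)e_1$.

If $\eta<M(L-R)/(L+2)$, then for each of these solutions the center of mass has no limit as $t\to\infty$. In particular, $\rho(t)$ does not converge even in the sense of distributions.
\end{theorem}

\begin{proof}
Set $r_k=\vartheta b_k/2$ for $k<k_0$. If $k\geq k_0$ and $r_1,\dots,r_{k-1}$ have been chosen, Lemma \ref{l:neck} provides $n_k$, and we set
\[
r_k=\min\{\vartheta b_k/2,\ n_{k_0}^{-3},\dots,n_k^{-3}\}.
\]
Then $r_j\leq n_k^{-3}$ whenever $j\geq k\geq k_0$, and (a) holds. By \eqref{2.3}, a solution as in (b) belongs to $\mathcal S_k$ for all large $k$. Hence \eqref{4.7} holds for all large $k$, even and odd, and this proves (b).

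Finally, $|x_1|\leq L+2$ in $\Omega$. Under the stated bound on $\eta$, the first coordinate of the center of mass therefore has a positive upper limit and a negative lower limit.
\end{proof}

\begin{remark}
The theorem covers data of any energy. It also covers data arbitrarily close to a star at rest, such as $\rho_0=(1-\varepsilon)\rho_*+\varepsilon M/|\Omega|$ with zero momentum. Since it holds for all weak solutions, no selection criterion can restore convergence. The polynomial case $\gamma=2$ is included; there $R=\sqrt2\,\pi$ for every mass.
\end{remark}

\section{Longtime behavior in a flat layer}\label{s:layer}

In this section $\gamma>1$ is arbitrary. The gas lies between the walls $x_1=0$ and $x_1=L$, and we consider flows $\rho=\rho(t,y)$, $u=w(t,y)e_1$, where $y=x_1$. They may be regarded as flows in the compact channel $(0,L)\times\mathbb T^2$. Now $M$ is the mass per unit area, and the Newtonian potential is $\Phi=-\frac12|y|*\rho$. With $\nu=2\mu+\lambda$, the system becomes
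\begin{equation}\label{5.1}
\begin{gathered}
\rho_t+(\rho w)_y=0,\qquad w(t,0)=w(t,L)=0,\\
(\rho w)_t+(\rho w^2+\rho^\gamma)_y=\nu w_{yy}+\rho\Big(\frac M2-\int_0^y\rho\Big).
\end{gathered}
\end{equation}
Let
\[
\widehat P(m)=\frac12m(M-m),\qquad\ell=\int_0^M\widehat P^{-1/\gamma}\,dm<\infty .
\]
We assume $L>\ell$. For $0\leq a\leq L-\ell$, the \emph{static slab} $\rho^a$ is the continuous density supported in $[a,a+\ell]$ and defined by
\begin{equation}\label{5.2}
\rho^a\Big(a+\int_0^m\widehat P^{-1/\gamma}\Big)=\widehat P(m)^{1/\gamma},\qquad0\leq m\leq M .
\end{equation}

\subsection{Strong solutions}

Let $0\leq\rho_0\in L^\infty(0,L)$ have mass $M$, and let $w_0\in H^1_0(0,L)$. Set
\[
m(\xi)=\int_0^\xi\rho_0,\qquad P(\xi)=\widehat P(m(\xi)),\qquad\Pi_0=\int_0^L\rho_0w_0 .
\]
To allow for vacuum we label particles by their initial position $\xi$, as in \cite{Li}. Let $Y(t,\xi)$ be the flow, $J=Y_\xi$ and $v=Y_t$. Then $\rho(t,Y)=\rho_0/J$, and \eqref{5.1} reads
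\begin{equation}\label{5.3}
J_t=v_\xi,\qquad(\rho_0v)_t=\sigma_\xi,\qquad\sigma:=\nu\frac{v_\xi}J-p+P,\qquad p:=\Big(\frac{\rho_0}J\Big)^\gamma,
\end{equation}
with $J=1$ and $\rho_0v=\rho_0w_0$ at $t=0$. A \emph{strong solution} is a solution such that $J>0$ and, on bounded time intervals,
\[
J,\ 1/J\in L^\infty_{t,\xi},\qquad v\in L^\infty_tH^1_0,\qquad\sigma\in L^2_tH^1,\qquad\sqrt{\rho_0}\,v\in H^1_tL^2 .
\]
We use a representation formula of the type introduced by Kazhikhov and Shelukhin \cite{KS}. Define
\[
I(t,\xi)=\int_0^\xi\rho_0v,\qquad H(t)=\int_0^t\sigma(s,0)\,ds,
\]
and
\[
Z(t,\xi)=\exp\Big(\frac{H(t)+I(t,\xi)-I(0,\xi)-P(\xi)t}{\nu}\Big).
\]

\begin{lemma}\label{l:1d}
A global strong solution exists. Every strong solution satisfies
\begin{equation}\label{5.4}
J^\gamma=Z^\gamma+(\rho_0V)^\gamma,\qquad V(t,\xi)^\gamma:=\frac\gamma\nu\int_0^t\Big(\frac{Z(t,\xi)}{Z(s,\xi)}\Big)^\gamma ds,
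\end{equation}
and
\begin{equation}\label{5.5}
|H(t)-H(s)|\leq C(1+|t-s|),\qquad\int_0^\infty\|v_\xi\|_1^2\,dt<\infty .
\end{equation}
Moreover $I$ is bounded, and $\int\rho_0v^2+\|I(t)\|_\infty\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We begin with the estimates. Since $\sigma=H'+I_t$, we have $\nu(\log J)_t=p+\nu(\log Z)_t$. Thus $\partial_t(J/Z)^\gamma=\frac\gamma\nu\rho_0^\gamma Z^{-\gamma}$, which is \eqref{5.4}.

Put $K=\frac12\int\rho_0v^2$ and $\mathcal D=\int v_\xi^2/J$. Multiplying \eqref{5.3} by $v$ gives
\[
\frac d{dt}\Big(K+\int\Big(\frac p{\gamma-1}+P\Big)J\Big)+\nu\mathcal D=0 .
\]
As $\int J=L$, we have $\|v\|_\infty^2\leq\|v_\xi\|_1^2\leq L\mathcal D$. Also $|I|\leq(2MK)^{1/2}$. Multiplying $\sigma=H'+I_t$ by $J$ and integrating, we find
\[
LH'=\int(P-p)J-2K-\frac d{dt}\int IJ .
\]
This proves \eqref{5.5}.

It follows that $Z\geq c$ for $t\leq1$ and $V\geq c$ for $t\geq1$. Hence $p\leq C$ for all times, and
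\[
K'=-\nu\mathcal D+\int(p-P)v_\xi\leq-\nu\mathcal D+C\mathcal D^{1/2}\leq C .
\]
Since $K\leq C\mathcal D$ is integrable, $K\to0$.

For existence, approximate $\rho_0$ boundedly and almost everywhere by smooth positive densities of mass $M$. The corresponding global strong solutions are given by the classical theory \cite{AKM,KS,ZN}. By \eqref{5.4} and \eqref{5.5}, $J$ and $1/J$ are uniformly bounded on bounded time intervals. Multiplication by $v_t$ gives
\[
\int\rho_0v_t^2+\frac d{dt}\int\Big(\frac{\nu v_\xi^2}{2J}+(P-p)v_\xi\Big)=\int\Big(\frac{\gamma p}J-\frac{\nu v_\xi}{2J^2}\Big)v_\xi^2,
\]
while
\[
\|v_\xi\|_\infty\leq C(1+\|\sigma\|_\infty)\leq C\big(1+\|v_\xi\|_2+\|\sqrt{\rho_0}\,v_t\|_2\big).
\]
Since $\|v_\xi\|_2^2$ is integrable on bounded intervals, Gr\"onwall's lemma bounds the approximations uniformly in the class of strong solutions. Along a subsequence $I$ and $H$ converge locally uniformly, so $J$ converges almost everywhere by \eqref{5.4}. This suffices to pass to the limit in \eqref{5.3}.
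\end{proof}

\subsection{The position of the slab}

The following quantities depend only on the initial density:
\[
\Lambda_-(t)=\int_0^L\Big(1-\frac mM\Big)e^{-Pt/\nu}d\xi,\qquad
\Lambda_+(t)=\int_0^L\frac mM\,e^{-Pt/\nu}d\xi,
\]
and $\Lambda=\Lambda_-+\Lambda_+$. We say that $\rho_0$ is \emph{rarefied near a wall} if
\begin{equation}\label{5.6}
t^{1-1/\gamma}\Lambda(t)\to\infty\quad\text{as }t\to\infty .
\end{equation}
This holds, for instance, if $\rho_0(\xi)=o(\xi^{1/(\gamma-1)})$ as $\xi\to0$. The second main result is the following.

\begin{theorem}\label{t:layer}
Let $\gamma>1$ and $L>\ell$, and assume \eqref{5.6}. Then every strong solution satisfies
\[
\lim_{t\to\infty}\|\rho(t)-\rho^{a(t)}\|_1=0,\qquad
a(t):=\frac{(L-\ell)\,\Lambda_-(t)}{\Lambda_-(t)+e^{-\Pi_0/\nu}\Lambda_+(t)} .
\]
In particular, $\rho(t)$ converges if and only if $\Lambda_-(t)/\Lambda_+(t)$ has a limit in $[0,\infty]$.
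\end{theorem}

\begin{proof}
Let $E_\varepsilon=\{P\leq\varepsilon\}$ and $\kappa(t)=e^{H(t)/\nu}\Lambda(t)$. By \eqref{5.6}, for each $\varepsilon>0$ and each $\tau\in\R$,
\begin{equation}\label{5.7}
\frac1{\Lambda(t)}\int_{E_\varepsilon}e^{-Pt/\nu}d\xi\to1,\qquad\frac{\Lambda(t+\tau)}{\Lambda(t)}\to1 .
\end{equation}
The second limit follows from the first by letting $\varepsilon\to0$. Note that $\rho_0=0$ a.e.\ on $\{P=0\}$, and that $\int\rho_0P^{-1/\gamma}d\xi=\ell$.

\emph{Step 1} (A comparison function). We have
\[
\frac{Z(t)}{Z(s)}=\frac{\kappa(t)}{\kappa(s)}\,\Theta(t,s),\qquad
\Theta(t,s):=\frac{\Lambda(s)}{\Lambda(t)}\,e^{(I(t)-I(s)-P(t-s))/\nu}.
\]
Let $V_0^\gamma=\frac\gamma\nu\int_0^t\Theta^\gamma\,ds$. Fix $\xi$ with $P=P(\xi)>0$. Split the integral defining $\Lambda(s)$ according to whether $P(\xi')\leq P/2$ or not. For $s\leq t$ this gives
\[
\Lambda(s)\,e^{-P(t-s)/2\nu}\leq\Lambda(t)+Le^{-Pt/2\nu}.
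\]
Consequently
\begin{equation}\label{5.8}
\Theta(t,s)\leq Ce^{-P(t-s)/2\nu}g(t,\xi),\qquad g:=1+\frac{Le^{-Pt/2\nu}}{\Lambda(t)},
\end{equation}
and $g\to1$ as $t\to\infty$. By \eqref{5.7} and Lemma \ref{l:1d}, $\Theta(t,t-\tau)\to e^{-P\tau/\nu}$ for each $\tau>0$. Dominated convergence gives $V_0\to P^{-1/\gamma}$ where $P>0$. Moreover $V_0\leq CP^{-1/\gamma}g$, and by \eqref{5.6}
\[
\int\rho_0P^{-1/\gamma}(g-1)\,d\xi=\frac L{\Lambda(t)}\int_0^M\widehat P^{-1/\gamma}e^{-\widehat Pt/2\nu}dm\leq\frac{Ct^{1/\gamma-1}}{\Lambda(t)}\to0 .
\]
Hence $\rho_0V_0\to\rho_0P^{-1/\gamma}$ in $L^1(0,L)$.

\emph{Step 2} (Bounds for $\kappa$). Since $I$ is bounded, $c\kappa\leq\int Z\leq C\kappa$. As $Z\leq J$, we get $\kappa\leq C$. Suppose that $\inf\kappa=0$. Then there are times $t_i\to\infty$ with $\kappa(t_i)=\min_{[0,t_i]}\kappa\to0$. At these times $V\leq V_0$, so
\[
L=\int J\leq\int Z+\int\rho_0V_0\to\ell .
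\]
This contradicts $L>\ell$. Thus $c\leq\kappa\leq C$.

\emph{Step 3} (Slow variation of $\kappa$). Fix $\tau>0$, and let $q(t)=e^{(H(t+\tau)-H(t))/\nu}$, which is bounded by \eqref{5.5}. From \eqref{5.4} and \eqref{5.5},
\[
0\leq J(t+\tau)^\gamma-\Big(\frac{Z(t+\tau)}{Z(t)}J(t)\Big)^\gamma\leq C\rho_0^\gamma .
\]
Therefore, with $C$ independent of $\varepsilon\leq1$,
\[
|J(t+\tau)-q(t)J(t)|\leq(C\varepsilon+o(1))J(t)+C\rho_0\quad\text{on }E_\varepsilon .
\]
Now $\int_{E_\varepsilon}\rho_0\leq C\varepsilon$, and $\|J(t+\tau)-J(t)\|_1\to0$ by \eqref{5.5}. By \eqref{5.7} and Step 2, $\liminf_{t\to\infty}\int_{E_\varepsilon}J\geq c$, with $c$ independent of $\varepsilon$. Integrating over $E_\varepsilon$, we obtain $\limsup|q-1|\leq C\varepsilon$. So $q\to1$, and hence $\kappa(t+\tau)/\kappa(t)\to1$.

\emph{Step 4} (Conclusion). By Steps 2 and 3, the argument of Step 1 now applies to $V$. Thus $V\to P^{-1/\gamma}$ where $P>0$, and $\rho_0V\to\rho_0P^{-1/\gamma}$ in $L^1$. Also $Z\leq Ce^{-Pt/\nu}/\Lambda(t)\to0$ where $P>0$. Since $0\leq Z+\rho_0V-J\leq\min\{Z,\rho_0V\}$, it follows that
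\begin{equation}\label{5.9}
\|J-Z-\rho_0P^{-1/\gamma}\|_1\to0 .
\end{equation}
In particular $\int Z\to L-\ell$.

For small $\varepsilon$, the set $E_\varepsilon$ consists of two intervals. On the left one, $m$ and $I(0,\cdot)$ are $O(\varepsilon)$. On the right one, $M-m$ and $\Pi_0-I(0,\cdot)$ are $O(\varepsilon)$. Fix $\xi$ with $P(\xi)>0$. Using \eqref{5.7} and letting $\varepsilon\to0$, we get
\[
\int_0^\xi Z=\kappa\,\frac{\Lambda_-}\Lambda+o(1),\qquad\int_\xi^LZ=\kappa\,e^{-\Pi_0/\nu}\,\frac{\Lambda_+}\Lambda+o(1).
\]
The sum tends to $L-\ell$, so $\int_0^\xi Z=a(t)+o(1)$. By \eqref{5.9},
\[
Y(t,\xi)=a(t)+\int_0^{m(\xi)}\widehat P^{-1/\gamma}\,dm+o(1).
\]
In view of \eqref{5.2}, $\rho^{a(t)}(Y)\to P^{1/\gamma}$. On the other hand, $\rho(t,Y)=\rho_0/J\to P^{1/\gamma}$ for a.e.\ $\xi$ with $\rho_0(\xi)>0$, by \eqref{5.4}. The two densities have the same mass, and therefore
\[
\|\rho(t)-\rho^{a(t)}\|_1=2\int_{\{\rho_0>0\}}\Big(1-\frac{\rho^{a(t)}(Y)}{\rho(t,Y)}\Big)_+\rho_0\,d\xi\to0 .
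\]
The last assertion follows because $a\mapsto\rho^a$ is continuous and injective on $[0,L-\ell]$.
\end{proof}

Let $\mathcal X$ be the set of nonnegative $\rho_0\in C^\infty[0,L]$ of mass $M$ which vanish to infinite order at $0$ and $L$. It is a complete metric space in the $C^\infty$ topology.

\begin{corollary}\label{c:generic}
There is a dense $G_\delta$ subset of $\mathcal X$, consisting of functions positive in $(0,L)$, with the following property. For $\rho_0$ in this set and any $w_0\in H^1_0$, the $\omega$-limit set of $\rho(t)$ in $L^1$ is $\{\rho^a:0\leq a\leq L-\ell\}$.
\end{corollary}

\begin{proof}
Every $\rho_0\in\mathcal X$ satisfies \eqref{5.6}. The sets
\[
\mathcal U_n^\pm=\{\rho_0\in\mathcal X:\ \Lambda_\pm(t)>n\Lambda_\mp(t)\text{ for some }t>n\}
\]
are open. Any element of $\mathcal X$ can be approximated by one which vanishes near $0$ and is positive on $(L/2,L)$: cut off near $0$, add a small flat function, and normalize the mass. For such a density, $\Lambda_-\to|\{m=0\}|>0$ and $\Lambda_+\to|\{m=M\}|=0$. So $\mathcal U_n^-$ is dense, and by symmetry so is $\mathcal U_n^+$. Positivity on a given compact subset of $(0,L)$ is also an open and dense condition.

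By Baire's theorem, there is a dense $G_\delta$ set of positive densities for which $\liminf a(t)=0$ and $\limsup a(t)=L-\ell$. Since $a(t)$ is continuous, Theorem \ref{t:layer} gives the result.
\end{proof}

\section{Appendix}

We prove here the compactness result used in Lemma \ref{l:neck}. It is a local version of the argument of \cite{FP,NS}, and rests on the test functions of Lions \cite{Lio}. We include the proof because the domains vary and have no uniform regularity.

\begin{lemma}\label{l:slow}
Let $\gamma>3/2$, and let $G\subset\Omega_n$ be domains contained in a fixed ball. Let $(\rho_n,u_n)$ be finite energy weak solutions in $\Omega_n$ of mass $M$, restricted to time intervals of length one and shifted to $(0,1)$. Assume that
\[
\sup_{n,t}\|\rho_n(t)\|_\gamma<\infty,\qquad\int_0^1\|\nabla u_n\|_2^2\,dt\to0 .
\]
Then a subsequence of $\rho_n$ converges in $C_w([0,1];L^\gamma(\R^3))$, and strongly in $L^1((0,1)\times G)$, to a time-independent density $\rho$ which is static in $G$.
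\end{lemma}

\begin{proof}
We have $u_n\to0$ in $L^2_tL^6$. Hence $\rho_nu_n\to0$ in $L^2_tL^{6/5}$, and $\rho_n|u_n|^2\to0$ in $L^1_tL^r$, where $1/r=1/\gamma+1/3<1$. By \eqref{1.1}, a subsequence of $\rho_n$ converges in $C_w([0,1];L^\gamma)$ to a time-independent $\rho$. Put $\Phi_n=\Phi[\rho_n]$ and $\Phi=\Phi[\rho]$. By compactness, $\nabla\Phi_n\to\nabla\Phi$ in $C([0,1];L^3_{loc})$.

Fix $\psi\in C_c^\infty(0,1)$ with $\psi\geq0$ and $\int\psi=1$. We may assume that $\int\psi\rho_n^\gamma\,dt$ converges weakly to a measure $\bar p\geq0$ on $G$. The momentum equation gives
\begin{equation}\label{6.1}
\nabla\bar p=\rho\nabla\Phi\quad\text{in }\mathcal D'(G).
\end{equation}
In particular, $\bar p$ is a function in $W^{1,1}_{loc}(G)$. It remains to identify it.

Let $T$ be as in \eqref{2.2} and nondecreasing. By \eqref{2.2}, a subsequence of $T(\rho_n)$ converges in $C_w([0,1];L^q)$, for all $q\in(1,\infty)$, to a time-independent function $\overline T$. For $\zeta\in C_c^\infty(G)$ set
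\[
F_n=\nabla\Delta^{-1}(\zeta T(\rho_n)),\qquad F=\nabla\Delta^{-1}(\zeta\overline T).
\]
Then $F_n\to F$ uniformly on $[0,1]\times\operatorname{supp}\zeta$, and $\nabla F_n$ is bounded in $L^\infty_tL^q$ for all $q\in(1,\infty)$. By \eqref{2.2}, $\partial_tF_n\to0$ in $L^2_tL^6$.

The field $\psi\zeta F_n$ is an admissible test function in \eqref{1.2}. Indeed, its divergence is bounded, so after mollification the pressure term converges by dominated convergence, and the other terms converge by the bounds just listed. All terms containing $u_n$ tend to zero as $n\to\infty$, and we obtain
\[
\iint\psi\zeta^2\rho_n^\gamma T(\rho_n)+\iint\psi\big(\rho_n^\gamma\nabla\zeta+\zeta\rho_n\nabla\Phi_n\big)\cdot F_n\to0 .
\]
The second integral tends to $\int(\bar p\nabla\zeta+\zeta\rho\nabla\Phi)\cdot F$. Testing \eqref{6.1} with $\zeta F$ shows that this equals $-\int\zeta^2\bar p\,\overline T$. Hence, for every constant $z\geq0$,
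\[
0\leq\iint\psi\zeta^2(\rho_n^\gamma-z^\gamma)\big(T(\rho_n)-T(z)\big)\to\int\zeta^2(\bar p-z^\gamma)\big(\overline T-T(z)\big).
\]
So, almost everywhere in $G$, we have $(\bar p-z^\gamma)(\overline T-T(z))\geq0$ for all $z\geq0$. Letting $z$ approach $\bar p^{1/\gamma}$ from either side, and using $\overline T\geq0$ where $\bar p=0$, we find $\overline T=T(\bar p^{1/\gamma})$.

The same conclusion holds for $T^2$. Therefore $T(\rho_n)\to T(\bar p^{1/\gamma})$ strongly in $L^2((0,1)\times G)$. Finally, take truncations with $T(z)=z$ on $[0,j]$ and $0\leq T(z)\leq z$, and let $j\to\infty$. The uniform $L^\gamma$ bound gives $\rho_n\to\bar p^{1/\gamma}$ in $L^1((0,1)\times G)$. Thus $\bar p=\rho^\gamma$ in $G$, and \eqref{6.1} says that $\rho$ is static in $G$.
\end{proof}

\end{document}
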